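\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\sph}{\mathbb S^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Stolarsky principle for spherical simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hemisphere Stolarsky principle expresses the sum of geodesic distances between points of the sphere through an $L^2$ discrepancy. We prove such a principle for geodesic simplices with any number $n$ of vertices: the mean volume of a simplex equals its maximal value minus a positive combination of even moments of the hemisphere discrepancy. It follows that the maximizing measures are exactly the centrally symmetric ones, and that the energy deficit dominates the $n$-th power of the $L^n$ discrepancy, with sharp constant one. For finite sets we obtain the exact maximum for every number of points, and identify the non-degenerate maximizers with Gale diagrams of even-dimensional neighborly polytopes. For degenerate simplices the same identities give McMullen's upper bound for the number of facets of a polytope and the Wagner--Welzl inequality, both with explicit non-negative remainders.
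\end{abstract}

\maketitle

\section{Introduction and main results}

The evenness of a distribution on the sphere can be judged by counting its mass in test sets, which leads to discrepancy, or by letting its points interact, which leads to energy. Stolarsky \cite{St} found that the two approaches can agree exactly: the mean Euclidean distance in a finite subset of $\sph$ is a constant minus a multiple of the squared $L^2$ spherical cap discrepancy.

Our test sets are the hemispheres $H(u)=\{x\in\sph:\ x\cdot u>0\}$. The discrepancy of a Borel probability measure $\mu$ on $\sph$ is the function
\[
D_\mu(u)=\tfrac12\big(\mu(H(u))-\mu(H(-u))\big),
\]
which equals $\mu(H(u))-\frac12$ whenever $\mu(u^\perp)=0$. Bilyk, Dai, and Matzke \cite{BDM} (see also Skriganov \cite{Skr}) proved the geodesic counterpart of Stolarsky's identity,
\begin{equation}\label{e.BDM}
\frac14-\frac12\int_{\sph}\int_{\sph} d(x,y)\,d\mu(x)\,d\mu(y)=\int_{\sph}D_\mu(u)^2\,d\sigma(u),
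\end{equation}
and used it to describe all measures and all finite sets with the largest mean geodesic distance.

Energies in which more than two particles interact, in particular volumes of Euclidean simplices, have since been studied in \cite{BF1,BF2}. Here we treat the geodesic problem. Let $V(x_1,\dots,x_n)$ be the volume of the spherical simplex with vertices $x_1,\dots,x_n$, measured as a fraction of the great sphere $\mathbb S^{n-1}$ containing it. Thus $V(x,y)=\frac12d(x,y)$, and $4\pi V(x,y,z)$ is the area of a spherical triangle. The corresponding energy is
\[
I_n(\mu)=\int_{(\sph)^n}V(x_1,\dots,x_n)\,d\mu(x_1)\cdots d\mu(x_n).
\]
We show that \eqref{e.BDM} is the first member of a sequence of exact identities.

In \S\ref{s.simp} we extend $V$ to degenerate simplices and recall the angle-sum relation on which the paper rests.

In \S\ref{s.fin} we prove a Stolarsky principle for the total volume of the simplices spanned by $N$ points, Theorem \ref{t.SPfin}. It gives the maximal total volume for all $N$, $n$, and $d\ge n-2$, together with a description of the maximizers, Theorem \ref{t.max}. For example, the total area of the triangles spanned by $N$ points on a sphere of any dimension is at most $\frac{\pi}{12}N(N^2-1)$ for odd $N$, and at most $\frac{\pi}{12}N(N^2-4)$ for even $N$.

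In \S\ref{s.int} we pass to measures. Theorem \ref{t.SPmu} is the identity
\begin{equation}\label{e.main}
2^{-n}-I_n(\mu)=\sum_{j=1}^{\lfloor n/2\rfloor}\binom{n}{2j}\,\DD_{n-2j,\,2j}(\mu),
\end{equation}
valid when $\mu$ vanishes on subspaces of dimension $n-2$. Here $\DD_{m,p}(\mu)$ is a weighted $p$-th moment of $D_\mu$ over the hemispheres whose boundary passes through $m$ points drawn from $\mu$. For arbitrary measures we obtain the following consequences (Theorems \ref{t.stab} and \ref{t.delta}):
\begin{itemize}
\item[$\circ$] $2^{-n}-I_n(\mu)\ge\int|D_\mu|^n\,d\sigma$, and for $d\ge n-2$ this is sharp at every level of the discrepancy;
\item[$\circ$] the maximizers of $I_n$ are precisely the centrally symmetric measures;
\item[$\circ$] for $d\ge n-2$ and the potential $V^\delta$ with $\delta>1$, the maximizers collapse onto a great sphere $\mathbb S^{n-2}$.
\end{itemize}

In \S\ref{s.poly} we take $n=d+2$, so that all simplices are degenerate. The principle then computes the deficit in the Upper Bound Theorem for facets. It also yields a version of Wendel's formula for distributions that are not symmetric.

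The strategy differs from the usual one, since there is no square to expand at the outset. We start from the partition of space given by the nearest-point map onto a simplicial cone. It writes $V(x_1,\dots,x_n)$ in terms of faces of even codimension, each multiplied by the product of the signs of a Gaussian linear form at the remaining vertices. Once the face and the linear form are fixed, these signs are independent and identically distributed, so their product averages to an even power of $D_\mu$.

Let us separate what is known from what we add. For $n=2$ the problem is due to Fejes T\'oth \cite{FT}, and its solution can be found in \cite{Kelly,BDM}. The angle-sum relation is McMullen's \cite{McM2}. The bare upper bounds for our energies can also be deduced from the Upper Bound Theorem \cite{McM1} and its continuous analog \cite{WW} by averaging over random projections, a device that goes back to \cite{PS,Gr}. Links between that theorem and counts of points in half-spaces were developed in \cite{Cl,We,WW}. In the plane, the formula for the number of triangles containing a point as a constant minus a sum of squares is classical, see e.g.\ \cite{BoF}. For $\mu=\sigma$, the distribution of $V$ is studied in \cite{Kab}. To our knowledge, the identities for general $n$, the sharp $L^n$ bound, and the descriptions of the maximizers are new. We do not determine the maximizers for $V^\delta$ with $0<\delta<1$ and $n\ge3$. Our method also says nothing about Fejes T\'oth's conjecture on the angles between \emph{lines} \cite{FT,BM}.

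Throughout, $d\ge1$ and $n\ge2$; $\sigma$ is the uniform probability measure on $\sph\subset\R^{d+1}$; and $d(x,y)=\frac1\pi\arccos(x\cdot y)$. We write $\mathcal M$ for the Borel probability measures on $\sph$, $\pos$ for the positive hull, $[N]=\{1,\dots,N\}$, and $x_T=(x_i)_{i\in T}$. Points of a finite configuration may coincide. If $x_T$ does not span $\R^{d+1}$, then $\sigma_T$ is the uniform probability measure on the unit vectors orthogonal to $x_T$.

\section{Spherical simplices and angle sums.}\label{s.simp}

For linearly independent vectors $x_1,\dots,x_n$ of any lengths, $V(x_1,\dots,x_n)$ is the probability that a standard Gaussian vector in their span belongs to $\pos(x_1,\dots,x_n)$. In particular $V(x)=\frac12$, and we put $V(\emptyset)=1$.

For a positive semidefinite matrix $C$ with positive diagonal, let $\Omega(C)$ be the probability that all coordinates of a centered Gaussian vector with covariance $C$ are positive. It depends only on the associated correlation matrix. The dependence is continuous, because the boundary of the orthant is always a null set. Expanding a standard Gaussian vector in the basis $x_1,\dots,x_n$ shows that $V=\Omega(G^{-1})$, where $G$ is the Gram matrix.

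Arbitrary points $x_1,\dots,x_n\in\sph$ become independent when we \emph{lift} them to
\begin{equation}\label{e.lift}
x_i^\ve=(x_i,\sqrt\ve\,e_i)\in\R^{d+1}\times\R^n,\qquad \ve>0 .
\end{equation}
We define
\begin{equation}\label{e.V}
V(x_1,\dots,x_n)=\lim_{\ve\to0}V(x_1^\ve,\dots,x_n^\ve)=\lim_{\ve\to0}\Omega\big((G+\ve I)^{-1}\big).
\end{equation}
This agrees with the earlier definition for independent points. An $n$-tuple is called a \emph{circuit} if it is linearly dependent, but any $n-1$ of its members are independent.

\begin{lemma}\label{l.V}
The limit \eqref{e.V} exists and has the following properties.
\begin{enumerate}[(i)]
\item $0\le V\le\frac12$, and the $2^n$ numbers $V(\pm x_1,\dots,\pm x_n)$ add up to $1$.
\item $V$ is continuous on the set of tuples in which any $n-1$ points are independent. On a circuit, $V=\frac12$ if the convex hull contains the origin, and $V=0$ otherwise.
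\item All the numbers $V(\pm x_1,\dots,\pm x_n)$ lie in $\{0,\frac12\}$ if and only if the tuple is a circuit.
\end{enumerate}
\end{lemma}

By (ii), $V(x,y)=\frac12d(x,y)$ also when $y=\pm x$.

\begin{proof}
Each correlation coefficient of $(G+\ve I)^{-1}$ has constant sign for small $\ve$, and its square is a bounded rational function of $\ve$. Hence the correlation matrices converge to a matrix $R$, and $V=\Omega(R)$. Changing the signs of the points amounts to changing the orthant, which gives (i).

The adjugate $\adj(G+\ve I)$ is a positive multiple of $(G+\ve I)^{-1}$. If any $n-1$ points are independent, then $\adj G$ has positive diagonal, so $V=\Omega(\adj G)$. For a circuit, $\adj G=cc^{\mathsf T}$ with $\sum c_ix_i=0$. This proves (ii) and one direction of (iii).

Conversely, if all orthant probabilities are $0$ or $\frac12$, then two opposite orthants carry all the mass, so $|R_{ij}|=1$ for all $i,j$. In particular $G$ is singular. Write $(G+\ve I)^{-1}=\ve^{-1}\Pi+O(1)$, where $\Pi\neq0$ is the orthogonal projection onto $\ker G$. The diagonal entries of $(G+\ve I)^{-1}$ are at least $1/(1+\ve)$. If $\Pi_{ii}=0<\Pi_{jj}$, then $\Pi_{ij}=0$ and therefore $R_{ij}=0$, which is impossible. So $\Pi$ has positive diagonal and $R$ is its correlation matrix. Hence $\Pi$ has rank one, and $\ker G$ is spanned by a vector with no zero entries. The tuple is therefore a circuit.
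\end{proof}

Now let $y_1,\dots,y_N$ be linearly independent vectors in a Euclidean space, and let $g$ be a standard Gaussian vector in that space. For $T\subset[N]$, denote by $g_T$ the projection of $g$ onto the orthogonal complement of $y_T$, and set
\[
m_T=\#\{i\notin T:\ g_T\cdot y_i<0\}.
\]
Almost surely $g_T\cdot y_i\ne0$ for all $i\notin T$. The next lemma is a generating function for McMullen's relations \cite{McM2}.

\begin{lemma}\label{l.gen}
For every real $a$,
\begin{equation}\label{e.gen}
(1+a)^N=\sum_{T\subset[N]}V(y_T)\,a^{\#T}\,\E\,(1+a)^{m_T}.
\end{equation}
In particular,
\begin{equation}\label{e.signs}
1=\sum_{N-\#T\ \mathrm{even}}2^{\#T}\,V(y_T)\ \E\prod_{i\notin T}\sign(g_T\cdot y_i).
\end{equation}
\end{lemma}

\begin{proof}
Fix $S\subset[N]$. The point of $\pos(y_S)$ nearest to $g$ lies in the relative interior of $\pos(y_T)$ for exactly one $T\subset S$. It does so if and only if $g-g_T$ lies in that relative interior and $g_T\cdot y_i\le0$ for all $i\in S\setminus T$. Since $g-g_T$ and $g_T$ are independent,
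\[
1=\sum_{T\subset S}V(y_T)\,\PP\big(g_T\cdot y_i<0\text{ for all }i\in S\setminus T\big).
\]
Multiplying by $a^{\#S}$ and summing over $S$ gives \eqref{e.gen}. For \eqref{e.signs}, take $a=-2$ and note that $(-1)^{m_T}$ is the product of the signs. The terms with $N-\#T$ odd vanish by the symmetry $g\mapsto-g$.
\end{proof}

For $N=3$, relation \eqref{e.signs} is Girard's formula for the area of a spherical triangle.

\section{Stolarsky principle for sums of volumes.}\label{s.fin}

Let $Z=\{z_1,\dots,z_N\}\subset\sph$ with $N\ge n$. Put
\[
S_n(Z)=\sum_{\#T=n}V(z_T),\qquad \Delta(u)=\#\big(Z\cap H(u)\big)-\#\big(Z\cap H(-u)\big).
\]
For finite sets, powers of the discrepancy are replaced by the polynomials $A_0=B_0=1$ and
\begin{equation}\label{e.AB}
A_m(t)=\frac{t}{2^m m!}\prod_{l=1}^{m-1}(t+m-2l),\qquad B_m(t)=\frac1{2^m m!}\prod_{l=0}^{m-1}(t+m-1-2l).
\end{equation}
Both have the parity of $m$. We write $P_m=A_m$ if $N-n$ is even, and $P_m=B_m$ if $N-n$ is odd. Thus
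\[
P_n(N)=\begin{cases}\dfrac{N}{2n}\dbinom{(N+n)/2-1}{n-1},& N-n\text{ even},\\[4mm]
\dbinom{(N+n-1)/2}{n},& N-n\text{ odd}.\end{cases}
\]
Up to positive factors, $A_{2j}(t)$ is $\prod_{i=0}^{j-1}(t^2-(2i)^2)$ and $B_{2j}(t)$ is $\prod_{i=1}^{j}(t^2-(2i-1)^2)$. Consequently, for $j\ge1$ and every integer $t\equiv N-n\pmod 2$,
\begin{equation}\label{e.pos}
P_{2j}(t)=0\ \text{ if }|t|<2j,\qquad P_{2j}(t)>0\ \text{ if }|t|\ge 2j .
\end{equation}

\begin{theorem}[Stolarsky principle for simplices]\label{t.SPfin}
Assume that any $n-1$ points of $Z$ are linearly independent. Then
\begin{equation}\label{e.SPfin}
P_n(N)-S_n(Z)=\sum_{j=1}^{\lfloor n/2\rfloor}\ \sum_{\#T=n-2j}V(z_T)\int P_{2j}\big(\Delta(u)\big)\,d\sigma_T(u),
\end{equation}
and each integrand is non-negative almost everywhere.
\end{theorem}

For $n=2$ the assumption is void, and \eqref{e.SPfin} is \eqref{e.BDM} for the counting measure.

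\begin{proof}
We start with an arbitrary $Z$. Lift all $N$ points as in \eqref{e.lift} and apply Lemma \ref{l.gen} to $y_i=z_i^\ve$. Let
\[
\Delta_T=\sum_{i\notin T}\sign(g_T\cdot y_i)=N-\#T-2m_T .
\]
Substitute $a=e^{2\tau}-1=e^\tau s$ in \eqref{e.gen}, where $s=2\sinh\tau$, and divide by $e^{N\tau}$. This gives
\[
e^{N\tau}=\sum_{T\subset[N]}V(y_T)\,s^{\#T}\,\E\,e^{-\Delta_T\tau}.
\]
If $N-n$ is odd, divide also by $\cosh\tau$. By Lemma \ref{l.AB} in the appendix, comparing the coefficients of $s^n$ yields
\[
P_n(N)=\sum_{\#T\le n}V(y_T)\,\E\,P_{n-\#T}(-\Delta_T).
\]
The law of $\Delta_T$ is symmetric, so the odd polynomials contribute nothing. Hence
\begin{equation}\label{e.epsfin}
P_n(N)-\sum_{\#T=n}V(z_T^\ve)=\sum_{j\ge1}\ \sum_{\#T=n-2j}V(z_T^\ve)\,\E\,P_{2j}(\Delta_T).
\end{equation}
On the right $\Delta_T\equiv N-n\pmod2$, so all terms are non-negative by \eqref{e.pos}.

Now assume that any $n-1$ points are independent, and let $\ve\to0$. Let $\#T\le n-2$, and let $w$ be the projection of the $\R^{d+1}$-component of $g$ onto $z_T^\perp$. For $i\notin T$ we have $g_T\cdot z_i^\ve\to w\cdot z_i$, and the limit is almost surely non-zero. So $\Delta_T\to\Delta(w/\|w\|)$ almost surely. Since $w/\|w\|$ has law $\sigma_T$, bounded convergence gives \eqref{e.SPfin}.
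\end{proof}

The identity solves the extremal problem.

\begin{theorem}\label{t.max}
Let $N\ge n\ge2$.
\begin{enumerate}[(i)]
\item Every $N$-point configuration $Z\subset\sph$ satisfies $S_n(Z)\le P_n(N)$.
\item Assume that any $n-1$ points of $Z$ are independent. Then equality holds if and only if
\begin{equation}\label{e.bal}
|\Delta(u)|\le1\quad\text{whenever $u^\perp$ contains exactly $n-2$ points of $Z$.}
\end{equation}
\item The bound is attained for every $d\ge n-2$. For $d\ge n-1$ it is also the supremum over configurations in which any $n$ points are independent, and this supremum is attained if $N-n$ is odd.
\item Assume that $N>n$ and that any $n$ points of $Z$ are independent. Then equality holds if and only if $N-n$ is odd, $Z$ spans a subspace $L$ of dimension $n$, and every hyperplane of $L$ spanned by $n-1$ points of $Z$ has equally many points of $Z$ on its two sides.
\end{enumerate}
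\end{theorem}

Part (iv) says that a non-degenerate maximizer cannot make use of extra dimensions. Its proof reduces to the case $n=2$, for which we quote the following result of \cite[\S3]{BDM}, proved there with the Sylvester--Gallai theorem. \emph{Suppose that every hyperplane through the origin which avoids a finite set $Y\subset\sph$ splits it into two parts whose sizes differ by at most one. If $\#Y$ is even, then $Y$ is centrally symmetric. If $\#Y$ is odd, then $Y$ is the union of a centrally symmetric set and a subset of a great circle.}

\begin{proof}
Part (i) follows by letting $\ve\to0$ in \eqref{e.epsfin}.

To prove (ii), assume first that equality holds, and let $\#T=n-2$. Since $V(z_T)>0$, relations \eqref{e.SPfin} and \eqref{e.pos} give $|\Delta(u)|\le1$ for $\sigma_T$-almost every $u$. On $z_T^\perp$, the function $\Delta$ is locally constant near every $u$ that is orthogonal to no further point of $Z$. This proves \eqref{e.bal}.

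Conversely, assume \eqref{e.bal}. We claim that
\[
|\Delta(u)|\le n-1-m\quad\text{whenever $u^\perp$ contains exactly $m\le n-2$ points of $Z$.}
\]
We use downward induction on $m$. Let $m<n-2$, and let $z_T$ be the points in $u^\perp$. The vectors of $z_T^\perp$ that have the same signs on $Z$ as $u$ form an open polyhedral cone. It is a proper subset of $z_T^\perp$, and $\dim z_T^\perp\ge2$. Choose a unit vector $u'$ in the relative interior of one of its facets. Any $m+2$ points of $Z$ are independent, so the projections of the points outside $z_T$ onto $z_T^\perp$ are pairwise non-parallel. Hence $u'$ is orthogonal to exactly one more point, and the other signs are unchanged. So $|\Delta(u)|\le|\Delta(u')|+1$, which proves the claim. Taking $m=n-2j$ and using \eqref{e.pos}, we see that every term in \eqref{e.SPfin} vanishes.

For (iii), let $r\in\{n-1,n\}$ with $r\le d+1$, and choose $t_1<\dots<t_N$. Let $z_i$ be the unit vector in the direction of
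\[
(-1)^i\,(1,t_i,\dots,t_i^{r-1})\in\R^r\subset\R^{d+1}.
\]
Any $r$ of these points are independent. Suppose that $u^\perp$ contains exactly the points $z_T$, with $\#T=n-2$. Then $u\cdot z_i$ has the sign of $(-1)^if(t_i)\prod_{k\in T}(t_i-t_k)$, where $f$ is a non-zero polynomial of degree at most $r-n+1$. The numbers $(-1)^i\prod_{k\in T}(t_i-t_k)$ alternate in sign as $i$ runs through $[N]\setminus T$. The sign of $f$ divides this index set into at most $r-n+2$ runs, and each run contributes $0$ or $\pm1$ to $\Delta(u)$. Hence $|\Delta(u)|\le r-n+2$.

For $r=n-1$ this is \eqref{e.bal}. For $r=n$ and odd $N-n$ it implies \eqref{e.bal}, because $\Delta(u)$ is odd. Finally, if $d\ge n-1$, a small generic perturbation of the example with $r=n-1$ makes any $n$ points independent. It changes $S_n$ arbitrarily little, by Lemma \ref{l.V}(ii).

We turn to (iv). Assume equality, and fix $T$ with $\#T=n-2$. Project the other $N-n+2\ge3$ points onto $z_T^\perp$ and normalize them. The resulting set $Y$ has no equal or antipodal pairs, and by \eqref{e.bal} it satisfies the hypothesis of the quoted result. So $\#Y$ is odd and $Y$ spans a plane. Therefore $N-n$ is odd and $\dim L=n$.

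Let $u$ rotate in the plane $L\cap z_T^\perp$. Each time $u^\perp$ passes a point of $Y$, the value of $\Delta$ jumps by $2$, necessarily between $1$ and $-1$. Hence $\Delta=0$ at the moment of passage. As $T$ was arbitrary, this is the halving property. Conversely, if the halving property holds, then the same rotation shows that $|\Delta|=1$ between consecutive passages, which is \eqref{e.bal}.
\end{proof}

\noindent\emph{Remark:} For $N\ge n+3$, the configurations in part (iv) are exactly the Gale diagrams of neighborly polytopes with $N$ vertices in the even dimension $N-n-1$, see \cite{Pad}. So, unlike in the case $n=2$, there are in general very many combinatorial types of maximizers. For $n=3$ the condition says that $N$ is even, that the points lie on a two-dimensional sphere, and that every great circle through two of them halves the rest.

\section{Volume energy integral}\label{s.int}

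For $\mu\in\mathcal M$, $0\le m\le d$, and even $p\ge0$, define
\[
\DD_{m,p}(\mu)=\int_{(\sph)^m}V(x_1,\dots,x_m)\int D_\mu(u)^p\,d\sigma_{[m]}(u)\ d\mu(x_1)\cdots d\mu(x_m).
\]
In particular, $\DD_{0,p}(\mu)=\int D_\mu^p\,d\sigma$ and $\DD_{m,0}(\mu)=I_m(\mu)$, where $I_0=1$ and $I_1=\frac12$.

\begin{theorem}[Stolarsky principle for the volume energy]\label{t.SPmu}
Let $n\le d+2$, and let $\mu\in\mathcal M$ vanish on all linear subspaces of dimension $n-2$. Then
\[
2^{-n}-I_n(\mu)=\sum_{j=1}^{\lfloor n/2\rfloor}\binom{n}{2j}\,\DD_{n-2j,\,2j}(\mu).
\]
\end{theorem}

For $n=2$ this is \eqref{e.BDM}. For $n=3$ and a measure without atoms it reads
\[
\frac18-I_3(\mu)=\frac32\int_{\sph}\int_{u\perp x}D_\mu(u)^2\,du\ d\mu(x),
\]
where $du$ is the uniform probability measure on the equator of $x$.

\begin{proof}
First let $\mu\in\mathcal M$ be arbitrary. Draw $x_1,\dots,x_n$ independently from $\mu$, and apply \eqref{e.signs} to their lifts. Write $g=(g',\gamma_1,\dots,\gamma_n)$ with $g'\in\R^{d+1}$. Let $w_m$ be the $\R^{d+1}$-component of $g_{[m]}$. It depends only on $x_1,\dots,x_m$, $g'$, and $\gamma_1,\dots,\gamma_m$, and
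\[
g_{[m]}\cdot x_i^\ve=w_m\cdot x_i+\sqrt\ve\,\gamma_i\qquad(i>m).
\]
Conditionally on these variables, the signs of the $n-m$ numbers above are independent, with the common mean
\[
h_\ve(w_m)=\int_{\sph}\psi\Big(\frac{w_m\cdot y}{\sqrt\ve}\Big)d\mu(y),\qquad\text{where }\psi(t)=\E\sign(t+\gamma_1).
\]
Taking expectations in \eqref{e.signs} and using exchangeability, we get
\begin{equation}\label{e.epsmu}
1-2^n\,\E\,V(x^\ve_{[n]})=\sum_{j\ge1}\binom n{2j}2^{n-2j}\ \E\Big[V(x^\ve_{[n-2j]})\,h_\ve(w_{n-2j})^{2j}\Big].
\end{equation}

Under the hypothesis of the theorem, let $m\le n-2$ and $\ve\to0$. The points $x_1,\dots,x_m$ are almost surely independent, so $w_m$ tends to the projection $w$ of $g'$ onto their orthogonal complement. Their span has $\mu$-measure zero, so $\mu(w^\perp)=0$ almost surely by Fubini's theorem. Hence $h_\ve(w_m)\to2D_\mu(w/\|w\|)$, and bounded convergence finishes the proof.
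\end{proof}

Relation \eqref{e.epsmu} holds for every measure, and its last term alone gives a sharp estimate.

\begin{theorem}\label{t.stab}
For all $n\ge2$ and all $\mu\in\mathcal M$,
\begin{equation}\label{e.stab}
2^{-n}-I_n(\mu)\ \ge\ \int_{\sph}|D_\mu(u)|^n\,d\sigma(u).
\end{equation}
If $d\ge n-2$, then for every $t\in[0,1]$ there is a sequence of measures along which both sides of \eqref{e.stab} tend to $(t/2)^n$.
\end{theorem}

For odd $n$ we need to pass from hemispheres anchored at a point of $\mu$ to all hemispheres. Let $b(x)=\mu(\{x\})-\mu(\{-x\})$.

\begin{lemma}\label{l.circle}
Let $x$ have law $\mu$. Given $x$, let $u$ be a uniformly distributed unit vector orthogonal to $x$. Let $\eta$ be uniform on $[-1,1]$ and independent of $(x,u)$. Then
\[
n\,\E\,\big|2D_\mu(u)+\eta\,b(x)\big|^{n-1}\ge\int_{\sph}|2D_\mu|^n\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $(p,q)$ be a uniformly random orthonormal pair, and put $u(\theta)=p\cos\theta+q\sin\theta$. If $p\cdot y\ne0$, there is a unique $\theta_y\in(0,\pi)$ with $u(\theta_y)\perp y$, and
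\[
\sign\big(u(\theta)\cdot y\big)=\sign(p\cdot y)\,\sign(\theta_y-\theta),\qquad 0\le\theta\le\pi .
\]
For fixed $x$, the pair $\pm u(\theta_x)$ is uniformly distributed in $x^\perp$. Since $D_\mu$ is odd and $\eta$ is symmetric, we may replace $u$ by $u(\theta_x)$ in the expectation.

For fixed $y\neq\pm x$, the event $\theta_y=\theta_x$ has probability zero. By Fubini's theorem, almost every pair $(p,q)$ therefore satisfies $\mu(p^\perp)=0$, and $\mu\{y\ne\pm x:\theta_y=\theta_x\}=0$ for $\mu$-almost every $x$. Fix such a pair. Let $\nu$ and $\lambda$ be the images of $d\mu(y)$ and $\sign(p\cdot y)\,d\mu(y)$ under $y\mapsto\theta_y$. Then $|d\lambda/d\nu|\le1$, and
\[
2D_\mu(u(\theta))=\lambda\big((\theta,\pi)\big)-\lambda\big((0,\theta)\big),\qquad \lambda(\{\theta_x\})=\pm b(x)\quad\text{for $\mu$-a.e.\ }x.
\]

Let $Q$ be the quantile function of $\nu$, let $h=2D_\mu(p)$, and set
\[
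\varphi(s)=h-2\int_0^s\frac{d\lambda}{d\nu}\big(Q(r)\big)\,dr,\qquad0\le s\le1 .
\]
Then $\varphi(0)=h$, $\varphi(1)=-h$, and $|\varphi'|\le2$. If $Q(s)=\theta$ is not an atom of $\nu$, then $\varphi(s)=2D_\mu(u(\theta))$. On the interval corresponding to an atom $\theta$, the function $\varphi$ is affine, with end values $2D_\mu(u(\theta))\pm\lambda(\{\theta\})$. So for uniform $s$, the variable $\varphi(s)$ has the law of $2D_\mu(u(\theta_x))+\eta\,b(x)$. Finally,
\[
n\int_0^1|\varphi|^{n-1}\,ds\ge\frac n2\,\bigg|\int_0^1|\varphi|^{n-1}\varphi'\,ds\bigg|=|h|^n .
\]
It remains to average over $(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.stab}]
We keep only the term $j=\lfloor n/2\rfloor$ in \eqref{e.epsmu} and let $\ve\to0$. For even $n$ this term is $\E\,h_\ve(g')^n$, which tends to $\int(2D_\mu)^n\,d\sigma$.

For odd $n$ it is $n\,\E\,h_\ve(w_1)^{n-1}$, where
\[
w_1=g'-\frac{g'\cdot x_1+\sqrt\ve\,\gamma_1}{1+\ve}\,x_1 .
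\]
The direction of $w_1$ tends to a uniform unit vector $u\perp x_1$, determined by $g'$ and $x_1$. So the points $y\ne\pm x_1$ contribute $2D_\mu(u)$ to the limit of $h_\ve(w_1)$, almost surely. Also $w_1\cdot x_1/\sqrt\ve\to-\gamma_1$, so the points $\pm x_1$ contribute $\eta\,b(x_1)$ with $\eta=\psi(-\gamma_1)$. Since $(1+\psi)/2$ is the Gaussian distribution function, $\eta$ is uniform on $[-1,1]$. Lemma \ref{l.circle} now gives \eqref{e.stab}.

We turn to sharpness. For $n=2$, inequality \eqref{e.stab} is an identity, and we take masses $(1\pm t)/2$ at two antipodal points. Let $n\ge3$ and $\kappa,\rho>0$. Consider the random vector $(\xi,\rho w)\in\R\times\R^{n-2}$, where $w$ is standard Gaussian and $\xi$ is independent of $w$. With probability $1-t$ the variable $\xi$ is standard Gaussian, and with probability $t$ it equals $\kappa$; in the latter case we call the vector \emph{special}. Let $\mu_{\kappa,\rho}$ be the law of its direction.

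A sample of $n$ such vectors is almost surely a circuit. So $2I_n(\mu_{\kappa,\rho})$ is the probability that the coefficients of their linear dependence all have the same sign, and it does not depend on $\rho$. Condition on the number $m$ of special vectors. The probability is $0$ for $m=n$, and it is $2^{1-n}$ for $m=0$, by symmetry.

For $0<m<n$, the symmetry of the other vectors shows that the probability equals $2^{m-n}q_\kappa$, where $q_\kappa$ is the probability that the $m$ special coefficients have the same sign. These coefficients are signed minors of the sample matrix. They are continuous in $\kappa$, and almost surely non-zero at $\kappa=0$. At $\kappa=0$ the special vectors are symmetric too, so $q_\kappa\to2^{1-m}$. Hence
\[
I_n(\mu_{\kappa,\rho})\to2^{-n}(1-t^n)\qquad\text{as }\kappa\to0 .
\]
On the other hand, for fixed $\kappa$ and $\rho\to0$ we have $|D_{\mu_{\kappa,\rho}}(u)|\to t/2$ for every $u$ with non-zero first coordinate. A diagonal sequence has the required property.
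\end{proof}

\subsection{Volume energy integrals with exponent $\delta\ge1$.}
Let $I_{n,\delta}(\mu)$ be the energy with the potential $V^\delta$. For $n=2$ the maximizers change abruptly at $\delta=1$ \cite{BDM}. The same happens for all $n$.

\begin{theorem}\label{t.delta}
Let $\mu\in\mathcal M$.
\begin{enumerate}[(i)]
\item $\delta=1$: we have $I_n(\mu)\le2^{-n}$, with equality if and only if $\mu$ is centrally symmetric.
\item $\delta>1$ and $d\ge n-2$: we have $I_{n,\delta}(\mu)\le2^{1-\delta-n}$. Equality holds if and only if $\mu$ is centrally symmetric, is carried by a linear subspace of dimension $n-1$, and vanishes on all subspaces of smaller dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
A symmetric measure has $I_n(\mu)=2^{-n}$ by Lemma \ref{l.V}(i). The upper bound is contained in \eqref{e.stab}, and equality there forces $D_\mu=0$ almost everywhere. As $\mu(u^\perp)=0$ for almost every $u$, this means that $\mu(H(u))=\frac12$ for $\sigma$-almost every $u$. Every probability measure with this property is centrally symmetric \cite[\S4]{BDM}.

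For (ii), note that $V^\delta\le2^{1-\delta}V$, with equality only for $V\in\{0,\frac12\}$. The bound follows, and equality holds exactly when $\mu$ is symmetric and $V\in\{0,\frac12\}$ almost surely. For symmetric $\mu$, Lemma \ref{l.V}(iii) shows that the last condition holds if and only if $n$ random points almost surely form a circuit. This means that $x_1,\dots,x_{n-1}$ are almost surely independent and $x_n$ lies in their span. By Fubini's theorem, that is the stated condition.
\end{proof}

For $n=2$, part (ii) describes two equal antipodal masses. In that case $\sigma$ is the only maximizer for $0<\delta<1$ \cite{BD}. We do not know whether this persists for $n\ge3$.

\section{Stolarsky principle for polytopes and random convex hulls.}\label{s.poly}

Let $K$ be a $k$-dimensional polytope with $N\ge k+2$ vertices in general position, and let $n=N-k$. Its Gale diagram $Z$ consists of $N$ unit vectors in $\R^{n-1}$, any $n-1$ of which are independent. A set of $k$ vertices spans a facet if and only if the origin lies in the convex hull of the other $n$ vectors of the diagram \cite[Lecture 6]{Zi}. By Lemma \ref{l.V}(ii), $K$ has $2S_n(Z)$ facets, and Theorem \ref{t.SPfin} takes the following form.

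\begin{corollary}
The number of facets of $K$ equals
\[
2P_n(N)-2\sum_{j\ge1}\ \sum_{\#T=n-2j}V(z_T)\int P_{2j}\big(\Delta(u)\big)\,d\sigma_T(u).
\]
\end{corollary}

Here $2P_n(N)$ is the number of facets of the cyclic polytope. Thus McMullen's bound \cite{McM1} for facets and Fejes T\'oth's bound for the sum of geodesic distances are two cases of a single identity.

Next, let $p_N(\mu)$ be the probability that $N\ge1$ independent points with law $\mu$ lie in a common open hemisphere. We assume that $\mu$ vanishes on hyperplanes through the origin. Wendel \cite{Wen} computed $p_N(\mu)$ for symmetric $\mu$, and Wagner and Welzl \cite{WW} showed that his value is the minimum. The excess is again a combination of discrepancies.

\begin{theorem}[Wendel's formula without symmetry]
If $\mu\in\mathcal M$ vanishes on all hyperplanes through the origin, then
\[
p_N(\mu)=2^{1-N}\sum_{i=0}^d\binom{N-1}{i}+\sum_{n>d}2^{n+1-N}\binom Nn\sum_{m\le d}\binom nm\DD_{m,\,n-m}(\mu),
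\]
where $m$ and $n$ run over non-negative integers of the same parity as $d$.
\end{theorem}

We use the conic Gauss--Bonnet formula, see e.g.\ \cite{AL}. For a polyhedral cone $C$, let $v_m(C)$ be the probability that the point of $C$ nearest to a standard Gaussian vector lies in the relative interior of an $m$-dimensional face. \emph{If $C$ is not a linear subspace, then the numbers $v_m(C)$ with even $m$ add up to $\frac12$, and so do those with odd $m$.}

\begin{proof}
Let $C=\pos(x_1,\dots,x_N)$. Almost surely any $d+1$ or fewer of the points are independent. Then either the points lie in an open hemisphere and $C$ is not a subspace, or $C=\R^{d+1}$. So the indicator of the first event is $2\sum_{m\le d}v_m(C)$, with the parity convention of the theorem. As in the proof of Lemma \ref{l.gen}, for $m\le d$ we have
\[
v_m(C)=\sum_{\#T=m}V(x_T)\ \sigma_T\{u:\ u\cdot x_i>0\text{ for all }i\notin T\}.
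\]
Taking expectations replaces the last factor by $\int(\frac12+D_\mu)^{N-m}\,d\sigma_T$. We expand this power and drop the odd powers of $D_\mu$, which integrate to zero. Using $\binom Nm\binom{N-m}{n-m}=\binom Nn\binom nm$, we obtain
\[
p_N(\mu)=\sum_{n}2^{n+1-N}\binom Nn\sum_{m\le\min(n,d)}\binom nm\DD_{m,\,n-m}(\mu).
\]
For $n\le d$ the inner sum equals $2^{-n}$. This is Theorem \ref{t.SPmu} for $n\ge2$, and it is trivial for $n=0,1$. By Pascal's rule, these terms add up to $2^{1-N}\sum_{i=0}^d\binom{N-1}{i}$.
\end{proof}

\section{Appendix: the polynomials $A_m$ and $B_m$}

We verify the expansions used in the proof of Theorem \ref{t.SPfin}.

\begin{lemma}\label{l.AB}
Let $s=2\sinh\tau$. For $\tau$ near $0$,
\[
\frac{e^{t\tau}}{\cosh\tau}=\sum_{m\ge0}B_m(t)\,s^m,\qquad e^{t\tau}=\sum_{m\ge0}A_m(t)\,s^m .
\]
\end{lemma}

\begin{proof}
Put $a=e^{2\tau}-1$. Then $s=a(1+a)^{-1/2}$ and $ds/\cosh\tau=2\,d\tau=da/(1+a)$. The coefficient of $s^m$ in the first function is therefore
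\[
\operatorname*{Res}_{s=0}\frac{e^{t\tau}\,ds}{s^{m+1}\cosh\tau}=\operatorname*{Res}_{a=0}\frac{(1+a)^{(t+m-1)/2}\,da}{a^{m+1}}=\binom{(t+m-1)/2}{m}=B_m(t).
\]
Since $e^{t\tau}=\big(e^{(t+1)\tau}+e^{(t-1)\tau}\big)/(2\cosh\tau)$, the coefficient of $s^m$ in the second function is $\frac12\big(B_m(t+1)+B_m(t-1)\big)$. By \eqref{e.AB}, this equals $A_m(t)$.
\end{proof}

\end{document}
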